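# Diffusion-limited aggregation with latent heat: The exact limit of epitaxial growth and the size dependence of the morphology diagram

Claude

*Autonomous unpublished manuscript*

We analyze the aggregation model of Bogoyavlenskiy and Chernova, in which latent heat is conducted through the cluster to a cooled origin. We prove that its two limiting regimes, free aggregation and epitaxial growth, end at sizes set by the model parameters. The fraction of walkers that stick tends to zero at every thermal diffusivity, so free aggregation never persists. At small diffusivity the crystal is asymptotically square, its layers nucleate at the face centers, and its mass grows as $t/\ln t$ with an explicit prefactor. The size at which layer-by-layer growth ends is found in closed form, including the numerical constant. The proofs treat the full stochastic model with time-dependent heat transfer.

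## I. INTRODUCTION

A crystal fed by diffusion may become a polygon, a dense bush, or an open dendrite. The outcome depends on the supply of matter, the attachment kinetics, and the removal of heat. The boundaries between these forms are usually read from simulations, and few have been derived from a microscopic rule.

The basic lattice model is diffusion-limited aggregation (DLA) [1]. Versions with surface kinetics produce both compact and branched clusters [2,3], and later simulations have mapped the effects of anisotropy and surface tension [4,5]. Rigorous results are scarce even for ordinary DLA; see Kesten's radius bound [6] and recent work on the boundary and vacancies [7]. Several continuum ideas are close to our subject. Resistance in the growth channels can stabilize a densely branching morphology (DBM) [8]. Flat faces are stable only up to a critical size [9,10], and facet stability has been studied rigorously in a quasistationary model [11]. Comparing the spreading time of a layer with the nucleation interval is the classical way to separate mononuclear from polynuclear growth [12].

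Bogoyavlenskiy and Chernova [13] coupled DLA to heat conduction in the solid. In terms of the dimensionless surface energy $\xi$, latent heat $\lambda$, and diffusivity $\eta$, they proposed the fractal-DBM and compact-DBM boundaries

$$\eta_1=\frac{1+\lambda}{1-\xi},\qquad \eta_2\sim\frac{\sqrt{\xi(1+\lambda)}}{1-\xi}. \tag{1}$$

The first rests on a quasistationary estimate. The second was fitted to simulations, because an analytic criterion appeared out of reach. We know of no later derivation of either boundary.

In this work we use the characterizations given in Ref. [13]: fractal growth requires free aggregation, and compact growth is a cycle of single layers. We show that the limits of both regimes depend on size, and we compute the second exactly to leading order. Section II defines the model, Sec. III states the results, and Sec. IV proves them and describes the resulting diagram.

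## II. GENERAL MODEL

Lengths are measured in lattice spacings, and time in units of the thermal diffusion time across one spacing. The temperature $u$ is 0 at the cooled origin and 1 at equilibrium. The aggregate $A_t\subset\mathbb Z^2$ has $N(t)$ sites and evolves as follows.

(i) The seed is an $L_0\times L_0$ square centered at the origin, with $u=1+\lambda$ off the origin. Its sites count as born at time 0.

(ii) Walkers arrive from infinity at times $\eta,2\eta,\dots$. Each stops at the first perimeter site (vacant neighbor of $A_t$) that it visits. We write $H(z)$ for the probability that this site is $z$.

(iii) If $z$ has $n$ occupied neighbors, the walker is accepted when

$$u(z)<1+(n-2)\xi, \tag{2}$$

and is discarded otherwise. At its $m$th acceptance the site is born, with temperature $1+\lambda$. Reference [13] uses $m=200$ and does not specify $u(z)$ for a vacant site. We allow any fixed rule that gives a value between the extreme temperatures of its occupied neighbors.

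(iv) Heat moves only through the solid:

$$\partial_tu(x)=\Delta_Au(x)\equiv\sum_{y\in A_t,\ y\sim x}[u(y)-u(x)]\quad(x\ne0),\qquad u(0)=0. \tag{3}$$

We fix $\lambda>0$, $0<\xi<1$, and $m\ge1$, and put

$$q=1+\lambda,\qquad \theta=1-\xi,\qquad \Lambda=q-\theta=\lambda+\xi. \tag{4}$$

Positive constants $c,C$ depend only on $\lambda,\xi,m$. The Dirichlet form $\mathcal E_t(f)$ is the sum of $[f(x)-f(y)]^2$ over the bonds of $A_t$.

Growth is *free* as long as no walker has been discarded. To define the opposite regime, let $B_t$ be the smallest lattice rectangle containing $A_t$. Let $d_1,\dots,d_4$ be the distances of its sides from the origin, and let $L=\frac12\sum d_i$ be its mean side. The outermost sites of $B_t$ form its *ring*, and the rest is $Q_t$. Growth is *epitaxial* as long as $Q_t\subset A_t$, that is, as long as no layer is started on an unfinished one. Let $t_c$ be the time at which epitaxy first fails, and $L_c=L(t_c)$.

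## III. ANALYTICAL RESULTS

**Theorem 1.** *(a) For every history, every $t$, and every function $\chi$ with $\chi(0)=1$,*

$$N(t)\le C\Big[L_0^2+\eta^{-1}+t\,\mathcal E_t(\chi)+\sum_{A_t}\chi^2\Big]. \tag{5}$$

*Consequently, for all large $t$,*

$$N(t)\le\frac{Ct}{\ln t},\qquad \text{fraction of walkers accepted}\le\frac{C\eta}{\ln t}. \tag{6}$$

*(b) Let $L_0=1$, and let $l$ be the largest distance from the origin, measured inside the cluster, attained so far. Growth is free as long as*

$$\eta\ge4\,\frac{1+\lambda}{1-\xi}\;l\ln 3N. \tag{7}$$

For the compact side, let $G=0.91596\ldots$ be Catalan's constant and define

$$\eta_2(L)=\kappa\,\frac{\lambda+\xi}{1-\xi}\,\frac{\ln L}{mL},\qquad \kappa=\frac{16\pi\,e^{-2G/\pi}}{\Gamma(1/4)^4}\approx0.162. \tag{8}$$

Let $L_*$ be the large root of $\eta_2(L)=\eta$.

**Theorem 2.** *Fix a seed size $L_0$ that is large enough in terms of $\lambda,\xi,m$, and let $\eta\to0$.*

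*(a) $L_c/L_*\to1$ in probability.*

*(b) For every $\epsilon>0$ there is $L_\epsilon$ such that, with probability tending to one, the following hold whenever $t<t_c$ and $L\ge L_\epsilon$. Each $d_i$ is within $\epsilon L$ of $L/2$. New layers start within $\epsilon L$ of a face center. Up to relative error $\epsilon$,*

$$N(t)=4\pi\,\frac{1-\xi}{\lambda+\xi}\,\frac{t}{\ln t}. \tag{9}$$

The equation $\eta=\eta_2(L)$ expresses the equality of two times,

$$\tau=\frac{2\Lambda}{\pi\theta}L\ln L,\qquad \tau_s=\frac{\Gamma(1/4)^4e^{2G/\pi}}{8\pi^2}\,m\eta L^2. \tag{10}$$

We shall prove that $\tau$ is the interval between layers on a face and that $\tau_s$ is the time a layer needs to spread.

## IV. DISCUSSION

### A. The end of free aggregation

*Proof of Theorem 1(a).* The function $w=q-u-q\chi$ vanishes at the origin. Between births, Eq. (3) and the Cauchy-Schwarz inequality give

$$\frac{d}{dt}\sum w^2\le-\mathcal E_t(u)+q^2\mathcal E_t(\chi).$$

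Each site $z\neq0$ enters the sum with the value $q^2\chi(z)^2$. Hence

$$\int_0^t\mathcal E_s(u)\,ds\le q^2\Big[t\,\mathcal E_t(\chi)+\sum_{A_t}\chi^2\Big]. \tag{11}$$

A birth with $n\le2$ creates a bond with temperature difference above $\lambda$. Since $|\partial_tu|\le4q$, the difference stays above $\lambda/2$ for a time $\lambda/16q$. Each such birth before time $t-1$ therefore contributes at least $\lambda^3/64q$ to the integral, on a bond of its own. At most $1+\eta^{-1}$ births occur later.

The number of occupied-vacant bonds starts at $4L_0$, changes by $4-2n$ at a birth, and stays positive. Thus births with $n\ge3$ outnumber those with $n=1$ by at most $2L_0$. This proves Eq. (5).

For $\chi=[1-4\ln(1+|x|)/\ln t]_+$ we have $\mathcal E_t(\chi)\le C/\ln t$ and $\sum\chi^2\le C\sqrt t$. At most $5mN$ of the $\lfloor t/\eta\rfloor$ walkers have been accepted. This gives Eq. (6). ∎

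*Proof of Theorem 1(b).* Let $f_a(y)$ be the response of Eq. (3) at $(x,t)$ to unit heat placed at $(y,t-a)$. As a function of $a$, it solves the heat equation on a shrinking cluster and vanishes at the origin. Its maximum $\mu(a)$ is nonincreasing. When a walker arrives, the ages of the sites are distinct positive multiples of $\eta$, so

$$u(x,t)\le\frac q\eta\int_0^\infty\mu\,da.$$

For $1<r\le2$ we use $(b-b')(b^{r-1}-b'^{\,r-1})\ge4(r-1)r^{-2}(b^{r/2}-b'^{\,r/2})^2$ and sum along a path to the origin:

$$\frac d{da}\sum f_a^r\le-2(r-1)\,\mathcal E(f_a^{r/2})\le-2(r-1)\,\mu^r/l .$$

Take $r=1+1/\ln3N$. While $\mu\ge(3N)^{-2}$ we have $\mu\le e^2\mu^r$, so this range contributes at most $\frac12e^2l\ln3N$ to the integral. Afterwards the case $r=2$ shows that $\|f_a\|_2$ decays at rate at least $1/Nl$, and the remainder is at most $l/9$. Thus $u<4ql\ln(3N)/\eta\le\theta$, and the walker is accepted. ∎

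In free growth $t\le C\eta N$. Equation (5) then gives the necessary condition

$$\eta\ge c/\mathcal E_t(\chi)\qquad\text{whenever}\quad L_0^2+\eta^{-1}+\sum_{A_t}\chi^2\le cN. \tag{12}$$

For example, take $\chi=(1-|x|/r)_+$. A core of radius $r$ and mass $M(r)\le cN$ then requires $\eta\ge cr^2/M(r)$, which is a positive power of $r$ for a fractal.

Next consider a tree with nearly all its mass beyond four stems whose length is of order $l$. Let $\chi$ fall linearly along the stems and be constant on side branches. Then $\eta\ge cl$, so Eq. (7) has the correct size dependence up to the logarithm.

### B. The end of epitaxial growth

We use the following terms, with $v=u-\theta$.

- A *nucleation* is a birth that enlarges $B_t$.
- A *gap* is the time between successive nucleations on one side.
- A *kink* is a vacant ring site with $n\ge2$.
- A *surface site* is an occupied site with a vacant neighbor. It is *cold* if $v<0$. An acceptance with $n=1$ needs a cold neighbor.

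We stop the process just before the first birth that would destroy epitaxy, or make $\max d_i>2\min d_i$, or make $L>2L_*$. Until then $2L/7\le d_i\le4L/5$. Every nucleation, including this last one, is examined in the state just before it. The stopping time is bounded by a power of $1/\eta$, since an unchanged cluster cools below $\theta$ in time $CN^3$.

Standard estimates for simple random walk and discrete harmonic functions are taken from Ref. [14].

#### 1. Supply of walkers

Let $B^+$ be $B_t$ enlarged by one layer. A walker first meets $B^+$ at any given boundary site with probability at least $c/L$, by comparison with a half-plane. The outward neighbor of a vacant ring site is not a perimeter site. Hence $H\ge c/L$ on the whole perimeter.

Put $\sigma=L^{1/50}$. With probability tending to one, the following two statements hold throughout the stopped process.

**(S1)** A site that stays on the perimeter for a time $\sigma$, while the size is at most $L$, is hit at least $m$ times.

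**(S2)** Take any axis-parallel lattice half-line starting in $[-2L_*,2L_*]^2$, and call its first vacant site the target. In any time interval, let $k$ be the number of acceptances at the target and $\Pi$ the sum of their conditional probabilities. Then $|k-\Pi|\le k^{2/3}+\ln^4(1/\eta)$.

For (S1), the hitting probabilities sum to at least $c\sigma/\eta L\ge\eta^{-1/100}$. Both statements follow from Freedman's inequality for adapted indicators [15],

$$P(|k-\Pi|\ge h,\ \Pi\le b)\le2e^{-h^2/[2(b+h)]},$$

and a union bound over polynomially many cases.

The rest of the proof is deterministic. The symbol $o(1)$ refers to $L\to\infty$, uniformly over histories satisfying (S1) and (S2).

#### 2. Temperature bounds

**Lemma 1.** *On the surface $v\ge-L^{-9/10}$. If $\delta=L^{-4/5}$ and $D(x)$ is the distance from $x$ to the ring, then everywhere*

$$v(x,t)\ge-\delta-\frac{CD(x)}{\tau}\ln\frac{4L}{1+|x|}. \tag{13}$$

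*Proof.* Run a walk backward in time from a surface site, with unit rate along each existing bond. Stop it at the origin or as soon as $u\ge\theta$. It stops no later than the birth of the site it occupies. Since $u$ is a martingale along the walk, $-v$ is at most the probability of reaching the origin.

Suppose that the walk is on a surface site $x$ at time $t'$. We claim that it stops within time $\sigma+1$ with probability at least $c\sigma^{-3}$. If $x$ was born after $t'-1$, the walk need only stay put.

Otherwise, take a vacant neighbor $z$ of $x$. Either $x$ was born during $[t'-1-\sigma,t'-1]$, or, by (S1), $z$ refused a walker during this interval. In both cases a site $y$ within distance 2 of $x$ had $u\ge\theta$ at some time $t''$ of the interval. The walk can enter $Q_{t''}$ in a bounded number of steps, remain there, and reach $y$ at time $t''$ in a bounded number of further steps. For times up to $\sigma+1$, the kernel of the walk killed outside this rectangle is at least $c\sigma^{-3}$ between the nearby sites involved, since each coordinate contributes $c\sigma^{-3/2}$. This proves the claim.

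The expected time on the surface, and hence the expected number of excursions from it, is at most $C\sigma^4$. An excursion is a free walk started near a side, and that side can only approach it. It lasts longer than $a$ with probability at most $C/\sqrt a$. The lifetime $\zeta$ therefore satisfies $E\min(\zeta,L^2)\le C\sigma^4L$.

Up to time $\min(\zeta,L^2)$, the displacement is a martingale of mean square at most $C\sigma^4L$ plus a drift of mean size at most $C\sigma^4$. By Markov's inequality, the origin is reached with probability at most $C\sigma^4/L\le L^{-9/10}$.

Now let $\phi$ equal 0 at the origin and 1 on the ring of $B_t$, and be harmonic in between. At every time $t'\le t$ we have $u\ge(\theta-\delta)\phi$ on the surface. If $L(t')\ge L^{9/10}$, this follows from the bound just proved. Otherwise $\phi\le0.95$ and $u\ge0.95\,\theta$ there. The maximum principle extends the inequality to the bulk, and the Green function estimate for $1-\phi$ gives Eq. (13). ∎

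**Lemma 2.** *There are constants $c_0,a_1>0$ with the following properties.*

*(a) Every gap is at least $c_0\tau$.*

*(b) If $x$ is cold at time $t$ and $a_1\le a\le2L^2$, then for each $K$*

$$\frac1a\sum_{|y-x|\le K\sqrt a}v_+(y,t-a)\le C_K\Big(\delta+\frac{\sqrt a}{\tau}\Big). \tag{14}$$

*(c) After the first nucleation,*

$$v(x,t)\le\frac C{\ln L}+\sum_z\frac{C}{1+t-t_z+|x-z|^2}, \tag{15}$$

*where $z$ runs over the occupied sites of the two outer rings and $t_z$ is the birth time.*

*(d) A kink refuses walkers only during a bounded number of intervals of bounded length. It is filled within time $C\sigma$.*

*Proof.* We use induction on nucleations, assuming (a) for the gaps completed before $t$. During a time $a\le4L^2$ each side then moves by at most $2+Ca/c_0\tau$. We take $L_0$ large in terms of $c_0$, so that the size changes little in this time. The constants in (b) will therefore not depend on $c_0$.

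*The heat kernel.* Let $p(y,t';x,t)$ be the kernel of $\partial_t-\Delta_A$ without the sink, newborn sites being given the value zero. With $J=\sum_{y\sim0}u(y)$, Duhamel's formula reads

$$v(x,t)=\sum_yp(y,t';x,t)\,v(y,t')+\Lambda\beta-\int_{t'}^tJ(s)\,p(0,s;x,t)\,ds, \tag{16}$$

where

$$\beta=\sum_{t'<t_z\le t}p(z,t_z;x,t)=1-\sum_yp(y,t';x,t).$$

For $a=t-t'\le4L^2$ we claim that

$$p(y,t';x,t)\le\frac{C(1+a)}{(1+a+|x-y|^2)^2}. \tag{17}$$

We follow Nash's method [16]. The inequality $\|f\|_2^4\le C[\mathcal E(f)+L^{-2}\|f\|_2^2]\,\|f\|_1^2$ holds on $Q_t$. It extends to $A_t$, since every site is within two bonds of $Q_t$. For the forward or backward kernel $f$ it gives $\|f\|_2^2\le C/(1+a)$; births do not increase the norms.

Let $w$ be one plus the distance from the starting site. Summation by parts and Hölder's inequality give

$$\frac d{da}\|w^4f\|_2^2\le C\|w^3f\|_2^2\le C\|w^4f\|_2^{3/2}\|f\|_2^{1/2}.$$

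Thus $\|w^4f\|_2\le C(1+a)^{3/2}$. Splitting the time interval in half and applying the Cauchy-Schwarz inequality proves Eq. (17).

There is also a lower bound: $p\ge c_K/a$ if $a\ge a_1$, $|x-y|\le K\sqrt a$, and $\beta\le\frac12$. Indeed, by Eq. (17), after time $a/3$ the forward and backward kernels each put mass at least $\frac14$ on sites within $C_K\sqrt a$ of $x$ and at depth at least $c\sqrt a$. The walk killed outside $Q_{t'}$ joins any two such sites in the middle third with probability at least $c_K/a$.

*Part (b).* Comparison with the stationary solution in a disk of radius $\sqrt L$ gives $J\le C/\ln L$ for $t\ge L^{3/2}$, and always $J\le4q$. Equation (16) then shows that the seed has no cold surface site before time $4L(0)^2$. We may therefore assume $t\ge3L^2$. At a cold site, Eqs. (13), (16), and (17) give

$$\sum_yp\,v_++\Lambda\beta\le\sum_yp\,v_-+\int Jp\le C\Big(\delta+\frac{\sqrt a}\tau\Big). \tag{18}$$

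In particular $\beta\le\frac12$, and the lower bound on $p$ gives Eq. (14).

*Part (c).* Apply (b) with $a=L^2$ and $K=3$ at the latest nucleation time $t_0$. It gives $\sum v_+\le CL^2/\ln L$ at time $t_0-L^2$. This sum increases only through births, and at most $CL^2/\ln L$ of them occur between then and $t$. So for $t'=t-L^2$ the first term of Eq. (16) is at most $C/\ln L$.

It remains to bound $\beta$. The sites that enter $Q$ at one nucleation lie on a line. If $k\ge1$ further nucleations have occurred on that side, their ages are at least $ck\tau$, and by Eq. (17) they contribute at most $C/\sqrt{k\tau}$. The sum over $k\le CL^2/\tau$ is at most $C/\ln L$. All other sites lie in the two outer rings.

*Part (d).* Let $r_0$ be a large constant. If no site within distance $r_0$ of a kink was born during the last time $r_0^2$, Eq. (15) gives $v<\xi$ at its neighbors, and the kink accepts. There are at most $Cr_0^2$ such births. Now apply (S1).

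*Part (a).* Suppose that a nucleation occurs at time $t$ above a cold site $x$ of the top row, after a gap $g<c_0\tau$, where $c_0\le1$. Use Eq. (18) with $a=g+a_1$. It gives $\beta\le C/\sqrt\tau$. The birth of $x$ contributes at least $c/(1+t-t_x)$ to $\beta$, so $t-t_x\ge c\sqrt\tau\gg\sigma^2$.

The lateral sides advanced a bounded number of times during the gap. Moving a bounded distance from $x$ toward the middle, we reach a site $x'$ in the part of the row that has lain above $Q$ throughout the gap. By (d), its age $a'$ lies between $(t-t_x)/2$ and $g$. Also by (d), adjacent sites in this part of the row are born within $C\sigma$ of each other.

The next $\sqrt{a'}$ sites therefore have ages between $a'/2$ and $2a'$. The lower bound on $p$ gives $\beta\ge c/\sqrt{a'}\ge c/\sqrt g$. Since $\delta=o(\tau^{-1/2})$, Eq. (18) now forces $g\ge c'\tau$, with $c'$ independent of $c_0$. The choice $c_0=\min(c',1)$ closes the induction. ∎

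We combine Lemma 2(d) with (S2) and $H\ge c/L$. A stretch of $k$ sites along a side of the ring, adjacent to an occupied ring site, is filled within time

$$Ck(1+\eta L)+L. \tag{19}$$

Since $\eta L\le C\ln L$ before stopping, a stretch of length $o(L)$ is filled in time $o(\tau)$.

#### 3. Shape of the crystal

**Lemma 3.** *We have $d_i=L/2+o(L)$, uniformly in $L_0$. For fixed $L_0$, cold sites lie within $o(L)$ of the face centers, and each side nucleates $(1+o(1))L^2/\tau$ times during $[t-L^2,t]$.*

*Proof.* Let $t_1$ be the first nucleation time. Take any sequence of histories and times with $L\to\infty$ and $(t-t_1)/L^2\to\infty$, and rescale:

$$V(X,S)=v(LX,\,t+L^2S)\ln L,\qquad S\le0.$$

Give each nucleation the weight $\Lambda\ln L/L$. By Lemma 2(a), along a subsequence $B/L$ tends to a time-independent rectangle $R$, and the nucleations on side $i$ tend to a bounded density $\rho_i(S)\ge0$. By Eqs. (13) and (15) and interior regularity, $V$ converges locally uniformly away from $\partial R$ and the origin. The limit is bounded except for a logarithmic singularity at the origin.

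*The limit problem.* On the circle of radius $L/\ln L$ we have $v=o(1)$, and the enclosed disk relaxes in time $L^2/\ln^2L$. Comparison with the lattice potential kernel, which is asymptotic to $(2/\pi)\ln|x|$, gives $J\ln L\to2\pi\theta$. Each layer is laid down in time $C\sigma L=o(L^2)$, so its heat is uniform along the side. Therefore

$$\partial_SV=\nabla^2V-2\pi\theta\,\delta_0\ \text{ in }R,\qquad \partial_{\rm out}V=\rho_i(S)\ \text{ on side }i. \tag{20}$$

To justify the boundary condition, test the lattice equation against a Neumann cosine mode $f(x/L)$. The main terms are of order $L^2/\ln L$. On the surface $\Delta_Af=o(1/L)$ except next to kinks, and the space-time mean of $|v|$ is $O(1/\ln L)$ by Lemmas 1 and 2. This error is $o(L^2/\ln L)$. Next to kinks $\Delta_Af=O(1/L)$. Since each site is a kink for at most $C\sigma$, kinks contribute $O(\sigma L)$.

A bounded past determines all nonconstant cosine modes. Hence

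$$V=\mathcal N(X_1,X_2)+F_1(X_1,S)+F_2(X_2,S). \tag{21}$$

Here $F_1,F_2$ are bounded and solve one-dimensional heat equations, up to spatially constant source terms, with boundary fluxes $\rho_i$. The stationary part is

$$\mathcal N=-2\pi\theta\int_0^\infty\big[k^{(1)}_s(X_1)\,k^{(2)}_s(X_2)-|R|^{-1}\big]\,ds,$$

where $k^{(j)}$ are the one-dimensional Neumann kernels started at the origin. In particular $V$ is continuous up to $\partial R$.

Equation (13) gives $V\ge0$ on $\partial R$. Equation (14), with $a=bL^2$ and $b\to0$, gives $V=0$ at every limit of cold sites. Thus $V$ has a zero on side $i$ whenever $\rho_i>0$.

*A one-dimensional fact.* Let $\Phi=\Phi_h[f]$ be the bounded solution of the heat equation on $0<r<h$, $S\le0$, with influx $f(S)$ at $r=0$ and $\Phi(h)=0$. Suppose that $\Phi(0,S)\le0$ whenever $f(S)>0$. Then

$$\Phi\le0\qquad\text{and}\qquad\int_{-K}^0f\,dS\le C\quad\text{for all }K. \tag{22}$$

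Indeed, $\frac d{dS}\int\Phi_+^2\le-c\int\Phi_+^2$, so boundedness in the past forces $\Phi_+=0$. The second assertion follows from $hf=\Phi(0)+\frac d{dS}\int(h-r)\Phi\,dr$.

*Opposite sides.* Suppose that the top of $R$, at height $X_2^+$, is at least as far from the origin as the bottom, at height $X_2^-$. By reflection, $\mathcal N(X_1,X_2^+)\ge\mathcal N(X_1,X_2^-)$. A zero of $V$ on the top therefore implies $F_2(X_2^+)\le F_2(X_2^-)$. So Eq. (22) applies to $F_2(X_2^+-r)-F_2(X_2^-+r)$, with $f=\rho_{\rm top}-\rho_{\rm bot}$. On the other hand, the heat balance in Eq. (20) gives $\sum_i\int_{-K}^0\rho_i\ge cK-C$.

By compactness, every $\epsilon>0$ has a $K$ with the following property. If $L$ and $(t-t_1)/L^2$ are large and $d_{\rm top}\ge d_{\rm bot}$, then the increase of $d_{\rm top}-d_{\rm bot}$ over $[t-KL^2,t]$ is at most $\epsilon$ times that of $L$. Add these inequalities over adjacent windows, going backward until one of the hypotheses fails. At that moment the difference is negative, or bounded, or $O(L/\ln L)$ by Lemma 2(a). Thus $d_{\rm top}-d_{\rm bot}\le\epsilon L+o(L)$.

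By symmetry, every limit rectangle is centered: $R=[-\alpha_1,\alpha_1]\times[-\alpha_2,\alpha_2]$.

*Adjacent sides.* Now Eq. (22) applies with both signs. So $F_1,F_2$ are even, and opposite sides have equal fluxes, which we call $\rho_1,\rho_2$. The maximum principle for $F_j'$ shows that $F_j$ is nondecreasing in $|X_j|$. Also $\mathcal N$ is strictly increasing in $|X_j|$. Hence $V$ can vanish on $\partial R$ only at face centers.

Let $\alpha_1\ge\alpha_2$. By Jacobi's product formula, the Neumann kernel on $[-\alpha,\alpha]$ satisfies

$$\frac{k_s(\alpha)}{k_s(0)}=\prod_{j\ge1}\tanh^2\frac{(2j-1)\pi^2s}{2\alpha^2},$$

which decreases with $\alpha$. Thus $\mathcal N(\alpha_1,0)\ge\mathcal N(0,\alpha_2)$. Moreover $F_j(\alpha_j-r)-F_j(r)=\Phi_{\alpha_j/2}[\rho_j]$. When $\rho_1>0$ we have $V(\alpha_1,0)=0\le V(0,\alpha_2)$, and so at $r=0$

$$\Phi_{\alpha_1/2}[\rho_1]\le\Phi_{\alpha_2/2}[\rho_2]\le\Phi_{\alpha_1/2}[\rho_2].$$

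Equation (22) applies with $f=\rho_1-\rho_2$. The same summation over windows gives $d_i=L/2+o(L)$.

*Stationarity.* Every limit rectangle is now the unit square, and Eq. (22) with both signs gives $\rho_1=\rho_2=\rho$. We may take $F_1=F_2=F$, with $\partial_SF=F''-\pi\theta$. Put $\bar\rho=\pi\theta/2$ and

$$E(r)=F(\tfrac12-r)+F(r)+\bar\rho\,(r-2r^2)+\mathcal N(\tfrac12,0).$$

This function solves the heat equation on $(0,\frac14)$, with no flux at $\frac14$ and influx $\rho-\bar\rho$ at 0. Furthermore $E(0)=V(\frac12,0)\in[0,C]$ and $\rho E(0)=0$. Hence

$$\frac12\frac d{dS}\int E^2=-\int E'^2-\bar\rho\,E(0)\le-c\int E^2.$$

Boundedness gives $E=0$. Thus $\rho=\bar\rho$ and $V$ is stationary. This flux corresponds to one nucleation per time $\tau$.

Finally, for fixed $L_0$ the condition $(t-t_1)/L^2\to\infty$ follows from Lemma 2(a). ∎

For large $L_0$, Lemma 3 shows that the condition on the ratio of the $d_i$ never stops the process. We now fix such an $L_0$.

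#### 4. Spreading of a layer

**Lemma 4.** *Let $L\ge cL_*$. A new layer takes at least $(1-o(1))\tau_s$ to complete. Every site of $B_t$ is occupied by time $t+(1+o(1))\tau_s$, unless the process has stopped.*

*Proof.* Each run of occupied sites in the top row begins with a birth with $n=1$, which by Lemma 3 occurs near the center. Away from the center there is therefore a single kink on each side, and each site collects all $m$ acceptances while it is that kink.

Let $\omega$ be the density of harmonic measure from infinity on the unit square. We claim that a kink $z$ away from the center and the corners has

$$H(z)=(\gamma+o(1))\,\omega(z/L)/L,\qquad \gamma=e^{-2G/\pi}. \tag{23}$$

Let $\mathcal G$ vanish on the cluster and its perimeter, be harmonic elsewhere, and grow as $(2\pi)^{-1}\ln|x|$. Then $H(z)=\sum_{y\sim z}\mathcal G(y)$. The function $\mathcal G$ lies between the corresponding functions for $B^+$ and $Q_t$. After rescaling, both converge to the Green function of the square. Their gradients converge up to the open sides, by odd reflection.

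Place $z$ at $(0,0)$, with the upper terrace on the left. Any local limit of $L\mathcal G/\omega$ is harmonic and equals $x_2+O(1)$. It vanishes on $\{(j,0):j\ge0\}$ and on $\Sigma=\{(j,1):j<0\}$. By recurrence these properties determine it: the limit is $x_2$ minus the probability of absorption on $\Sigma$. The only neighbor of $z$ with $\mathcal G\ne0$ is $(0,1)$. So $\gamma$ is the probability that a walk from $(0,1)$ reaches row 0 before $\Sigma$.

The visits of this walk to row 1 form a symmetric walk $Y_j$, which survives each step with probability $\frac34$. Including the survival factor, its characteristic function is

$$\psi(k)=\tfrac12\cos k+\tfrac14e^{-w},\qquad\cosh w=2-\cos k,\quad w\ge0.$$

Thus $1-\psi=e^w/4$. The Sparre Andersen identity [17] states that the first time $\nu$ with $Y_\nu<0$ satisfies

$$1-E\,s^\nu=\exp\Big[-\sum_{j\ge1}\frac{s^j}jP(Y_j<0)\Big].$$

At $s=\frac34$ the left side is $\gamma$. Use $P(Y_j<0)=\frac12[1-P(Y_j=0)]$, and let angle brackets denote averages over wave numbers. Then

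$$\ln\gamma=-\tfrac12\big\langle\ln4(1-\psi)\big\rangle=-\tfrac12\langle w\rangle=-\tfrac12\big\langle\ln(4-2\cos k-2\cos k')\big\rangle. \tag{24}$$

The last average is the classical square-lattice integral $4G/\pi$ [18]. This proves Eq. (23).

Cut the path of the kink into short blocks of length proportional to $L$, and apply (S2) to each block. Refusals cost a total time $O(L)=o(\tau)$, by Lemma 2(d). The parts within $\epsilon L$ of the center or a corner cost at most $C\epsilon\tau+L$, by Eq. (19). The time from center to corner is therefore

$$(1+o(1))\,\frac{m\eta L^2}\gamma\int_{\text{half side}}\frac{ds}\omega. \tag{25}$$

The exterior conformal map onto the unit square has $|f'(e^{i\varphi})|=b\sqrt{2|\cos2\varphi|}$, with $b=\Gamma(1/4)^2/4\pi^{3/2}$. Since $\omega=1/(2\pi|f'|)$, the integral equals $2\pi\int_0^{\pi/4}|f'|^2d\varphi=2\pi b^2$. This gives $\tau_s$. ∎

#### 5. Interval between layers

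Lemma 3 fixes only the mean gap, whereas one short gap could end epitaxy. We now exclude short gaps.

**Lemma 5.** *Every gap is at least $(1-o(1))\tau$.*

*Proof.* Let $g$ be the lower limit of gap$/\tau$ as $L\to\infty$, over all histories. Lemmas 2 and 3 give $c_0\le g\le1$. Choose a sequence of nucleations attaining $g$, say on the top side, above sites $x$ at times $t$. We measure time backward from $t$ in units of $\tau$. Along a subsequence, the ages of the preceding top nucleations converge to numbers

$$s_1=g,\qquad s_{k+1}\ge s_k+g,$$

some of which may be infinite.

Let $D$ be the depth below the top row at time $t$. For a site $y$ and a time $t'$ define

$$Z=\frac{(y_1-x_1,\,D)}{\sqrt\tau},\qquad S=\frac{t'-t}\tau,\qquad W=\frac{\sqrt\tau}{\Lambda}\,v+Z_2.$$

*Positivity.* The stationary limit in Lemma 3 is nonnegative on the top side and has inward derivative $-\bar\rho$. Fix $\epsilon>0$ and then a small $r$. Interior convergence and Eq. (13) give

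$$v\ge-(1+\epsilon)\Lambda D/\tau-\epsilon_L/\ln L,\qquad\epsilon_L\to0,$$

in the cylinder $|y_1-x_1|\le rL$, $D\le rL$, $0\le t-t'\le r^2L^2$.

The function

$$\Psi=\big[(y_1-x_1)^2+t-t'+2D(2rL-D)\big]/(rL)^2$$

is a nonnegative supersolution of the heat equation. It is at least 1 on the lateral, inner, and initial faces of the cylinder. Since $v\ge-\delta$ on the surface, the maximum principle gives

$$v\ge-\delta-(1+\epsilon)\Lambda D/\tau-\epsilon_L\Psi/\ln L.$$

For bounded $Z$ and $S$ we have $\Psi=O(\sqrt\tau/L)$. Letting $L\to\infty$ and then $\epsilon\to0$ gives $\liminf W\ge0$, locally uniformly.

*The limit equation.* Equation (14) gives local $L^1$ bounds for $S<0$, so $W$ has a weak limit along a subsequence. By Lemma 3 and Eq. (19), each preceding layer covers any bounded range of $Z_1$ within time $o(\tau)$ of its nucleation. Hence $W\ge0$ solves the heat equation in $Z_2>0$, $S<0$, with boundary influx

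$$\sum_k\delta(S+s_k)-1.$$

To check this, use smooth test functions even in $Z_2$. The flat surface gives an error of the order of the mean of $|v|$ on it, which vanishes by Lemmas 1 and 2. Kinks give $O(\sigma/\sqrt\tau)$. Equation (14) also shows that the mean of $W(\cdot,-b)$ over $|Z|\le\sqrt b$ is $O(\sqrt b)$.

*Comparison of the last two nucleations.* Fix a large $M$ different from all $s_k$. Let $P$ be the solution with the same influx and zero data at $S=-M$. On the boundary,

$$\sqrt\pi\,P(S)=\sum_{-S<s_k<M}(S+s_k)^{-1/2}-2\sqrt{S+M}. \tag{26}$$

The even extension of $U=W-P$ solves the heat equation in the whole plane. Its negative part is a subsolution dominated by $P_+$. It is therefore bounded, by the mean value inequality, and it vanishes before the first pulse. Hence $U\ge0$.

The Harnack inequality for nonnegative solutions in the plane [19] gives

$$U(0,-g)\le\frac{M-b}{M-g}\,e^{|Z|^2/[4(g-b)]}\,U(Z,-b).$$

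Average over $|Z|\le\sqrt b$ and let $b\to0$. The mean of $W$ vanishes, so

$$0\le\sqrt\pi\,U(0,-g)\le\frac{M}{M-g}\,I_M,\qquad I_M=2\sqrt M-\sum_{s_k<M}s_k^{-1/2}.$$

On the other hand, $W\ge0$ just before $S=-g$, so

$$\sqrt\pi\,U(0,-g)\ge2\sqrt{M-g}-\sum_{k\ge2,\ s_k<M}(s_k-g)^{-1/2}.$$

Let $s_j$ be the last age below $M$. Since $I_M\le2\sqrt M$, the two estimates give

$$s_j^{-1/2}+\sum_{k<j}\Big[s_k^{-1/2}-(s_{k+1}-g)^{-1/2}\Big]\le CM^{-1/2}. \tag{27}$$

Every term on the left is nonnegative. Letting $M\to\infty$ shows that all $s_k$ are finite and that $s_k=kg$. Then $I_M=2\sqrt M\,(1-1/g)+O(1)$, and $I_M\ge0$ forces $g\ge1$. ∎

#### 6. Proof of Theorem 2

Suppose that a nucleation on the top destroys epitaxy at time $t$, so that a vacant site $z$ enters $Q$. Consider a period ending at $t$ that is shorter than every gap at this size. During it the top has not advanced, and each lateral side has advanced at most once. Since $z$ is not a corner of the ring, it already belonged to the bounding rectangle at the start of the period.

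Lemma 2(a) and Eq. (19) therefore give $CL(1+\eta L)\ge c\tau$. For large $L_0$ this implies $L\ge cL_*$. Lemmas 4 and 5 now apply and give $\tau_s\ge(1-o(1))\tau$. Hence $L_c\ge(1-o(1))L_*$.

Conversely, suppose that epitaxy survives to $L=(1+\epsilon)L_*$, with $0<\epsilon<1$. By Lemma 4, every gap in the preceding time $L^2$ is at least $(1-o(1))\tau_s\ge(1+\epsilon/2)\tau$. This contradicts the count in Lemma 3, and proves (a).

The shape and the nucleation positions in (b) are given by Lemma 3. That lemma also gives $dL/dt=(2+o(1))/\tau$, averaged over windows of length $L^2$. Integration gives $L^2\ln L\sim2\pi\theta t/\Lambda$. Since $N\sim L^2$, this is Eq. (9). ∎

### C. Morphological diagram

The diagram needs the size of the aggregate as an additional coordinate. A cluster of a given size grows freely at large $\eta$ and epitaxially at small $\eta$. As the size increases, the first boundary moves to infinity by Theorem 1. The second moves to zero as $\ln L/L$ by Theorem 2.

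The combination $(1+\lambda)/(1-\xi)$ of Ref. [13] survives in the sufficient condition (7). There it multiplies a length, and Eq. (12) shows that such a factor cannot be removed. For the epitaxial boundary, Eq. (8) confirms the fitted factor $(1-\xi)^{-1}$. It replaces $\sqrt{\xi(1+\lambda)}$ by $\lambda+\xi$, the heat that each site must lose before another layer can nucleate on it. The largest crystal grown one layer at a time has side

$$L_c\sim\frac{16\pi\,e^{-2G/\pi}}{\Gamma(1/4)^4}\;\frac{\lambda+\xi}{1-\xi}\;\frac{\ln(1/\eta)}{m\eta}. \tag{28}$$

Theorem 2 assumes a large fixed seed. It is also asymptotic, and its corrections may be substantial at the sizes simulated in Ref. [13]. The theorems locate the ends of the two regimes defined in Sec. II, but they do not determine the morphology in between. In particular, visible branching may begin well after layers first overlap, and a fractal could still grow with a vanishing acceptance fraction.
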